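\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\cX{\mathcal X}
\def\cP{\mathcal P}
\def\Fq{\mathbb{F}_q}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Diff}{\mathrm{Diff}}

\title{A gap below the gonality bound for curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we show that there is a gap below the bound $n(q+1)$ for the number of rational points of a curve over $\Fq$ with a function of degree $n$. If $q=p^m$ and a curve of genus $g$ has at least $\gamma nq$ rational points for a fixed $\gamma>\sqrt3/2$, then it has $nq+O((g+n)p^{\lceil m/3\rceil})$ of them. Nothing is assumed about the degree, the Galois group or the ramification, and the exponent $1/3$ is best possible. Further, we prove that under a bound on the ramification, all covers above this threshold split completely over one common large set of places. Finally, we obtain non-trivial estimates for covers and character sums on every level of the Garcia--Stichtenoth tower over a suitable fixed field, for conductors much larger than the genus.
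\end{abstract}

\section{Introduction}

Let $q=p^m$ be a power of a prime $p$. By a curve we will mean a non-singular, projective and absolutely irreducible curve. For a curve $\cX$ of genus $g$ over $\Fq$, there are two classical estimates for the number $N(\cX)$ of its rational points. The first is the Hasse--Weil bound $N(\cX)\le q+1+2g\sqrt q$. The second is the gonality bound: if $x\in\Fq(\cX)$ is a non-constant function of degree $n$, then
$$N(\cX)\le n(q+1),$$
since every rational point lies in one of the $q+1$ rational fibres of $x$. As soon as $g$ exceeds a small multiple of $n\sqrt q$, the gonality bound is stronger than the Hasse--Weil bound, and also stronger than its improvements for large genus due to Ihara \cite{Ih} and to Drinfeld and Vl\u{a}du\c{t} \cite{VD}.

Many of the best known curves almost attain the gonality bound. The Hermitian, Suzuki and Ree curves have $nq+1$ rational points for a suitable function $x$, which is the maximum if $x$ has a single pole; see \cite{Le}. Another example is the optimal tower of Garcia and Stichtenoth \cite{GS}. For $q=\ell^2$ it consists of the function fields
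\begin{equation}\label{eq:GS}
F_i=\Fq(x_0,\dots,x_i),\qquad x_{j+1}^\ell+x_{j+1}=\frac{x_j^\ell}{x_j^{\ell-1}+1}.
\end{equation}
Here $x_0$ has degree $n=\ell^i$, the genus is at most $n\ell$, and there are at least $n(q-\ell)$ rational places. The question of how many rational points a curve of given genus and gonality can have was posed by van der Geer \cite{vdG}. It has been studied for small genus in \cite{FG}, while Vermeulen \cite{Ve} showed for odd $q$ that the gonality bound is attained for all sufficiently large genera.

The lack of information beyond $g\approx n\sqrt q$ is particularly felt for covers of these curves. For a cover of degree $e$ of a high level of the tower \eqref{eq:GS}, the Hasse--Weil bound is worse than the trivial bound $eN(F_i)$, even if the cover is unramified. For the same reason it says nothing about character sums on $F_i$. The problem of finding non-trivial estimates on curves of large genus, and in particular on the curves used for codes over a field of fixed size, was brought forward by Kopparty, Ta-Shma and Yakirevitch \cite{KTY}. They obtained strong cancellation for functions of low degree on the Hermitian curve and on the first levels of the Hermitian tower. Further estimates of Hasse--Weil type were given by Cohen, Doron, Goldgraber and Manket \cite{CDGM}. To our knowledge, there is no such result for covers of arbitrary degree and Galois group, or for conductors that are large compared to the genus of $F_i$.

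One may therefore wonder whether the number of rational points is subject to any restriction near the gonality bound once $g$ is much larger than $n\sqrt q$. In this article we show that it is. For every $\gamma>\sqrt3/2$ we find a constant $C$, depending on $\gamma$ only, such that
\begin{equation}\label{eq:main}
N(\cX)<\gamma nq\qquad\mbox{or}\qquad N(\cX)\ge nq-C(g+n)p^{\lceil m/3\rceil};
\end{equation}
see Theorem \ref{thm:gap}. In particular, if $p$ is fixed, $q\to\infty$ and $g=o(nq^{2/3})$, then the ratio $N(\cX)/nq$ has no limit point strictly between $\sqrt3/2$ and $1$. We show that the exponent $2/3$ cannot be increased. Since $C$ does not depend on $n$, the result applies to towers over a fixed field. Moreover, it can be applied repeatedly without any accumulation of errors. In this way we show in Theorem \ref{thm:split} that covers of bounded ramification with many rational points split \emph{completely} over a large set of places, and that this set does not depend on the cover. Finally, we deduce estimates of the kind asked for above, for arbitrary covers of all levels of the Garcia--Stichtenoth tower.

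We do not determine the best possible threshold in \eqref{eq:main}, but we show that it lies between $3/4$ and $\sqrt3/2$. Note also that for $m\in\{1,2,4\}$ the statement gives nothing beyond the Hasse--Weil bound. The proof starts from the auxiliary functions in Bombieri's version \cite{Bo} of Stepanov's method, where for square $q$ the Frobenius map is cut into two halves. We cut it into three parts and compare the four resulting images of a Riemann--Roch space. For the standard facts on function fields that we use, we refer to \cite{Sti}.

\section{The spaces $V_j(a)$}\label{sec:spaces}

Let $\cX$ be a curve of genus $g$ over $\Fq$ and let $x\in\Fq(\cX)$ be a separating function of degree $n$, with pole divisor $D$. We write $K$ for the algebraic closure of $\Fq$. All Riemann--Roch spaces and dimensions are taken over $K$. Put
$$M:=nq,\qquad r:=p^{\lfloor m/3\rfloor},\qquad E:=(g+n)p^{\lceil m/3\rceil}+\frac Mr.$$
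We fix an integer $Q\ge2$ and write $\Lambda:=\{0,1/Q,2/Q,\dots,1\}$. \emph{The constants implied by the notation $O(E)$ depend only on $Q$.} If $r<Q$, then $M=O(E)$ and all estimates below are trivial. We therefore assume that $r\ge Q$.

Consider the finite set of geometric points
$$\Omega:=\{P\in\cX(K):\ x(P)\in\Fq\setminus\{0\}\}$$
and the algebra $R$ of all maps $\Omega\to K$. The different of $x$ has degree $2g-2+2n$, and hence
\begin{equation}\label{eq:omega}
M-3n-2g\le|\Omega|\le M-n.
\end{equation}
For $S\subseteq\Omega$ we denote by $R_S$ the ideal of maps vanishing outside $S$. The $q$-Frobenius map $\Fr$ permutes $\Omega$, and we define an automorphism $\sigma$ of the $K$-algebra $R$ by $(\sigma v)(P):=v(\Fr P)$.

For subspaces $U,U'$ of $R$ we write $U\preceq U'$ if $U\cap U'$ has codimension $O(E)$ in $U$, and $U\approx U'$ if both $U\preceq U'$ and $U'\preceq U$. These relations are transitive and are preserved by sums, intersections and linear maps. The number of such operations in what follows is always bounded in terms of $Q$. We call $U$ \emph{almost invariant} under $w\in R$ if $wU\preceq U$. Sums and intersections of such subspaces are again almost invariant under $w$.

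For $j=0,1,2,3$ let $c_j:=\lfloor jm/3\rfloor$, so that each difference $c_{j+1}-c_j$ equals $\lfloor m/3\rfloor$ or $\lceil m/3\rceil$. For a real number $a\in[0,1]$ we define
$$V_j(a):=\big\{u^{p^{c_j}}|_\Omega\ :\ u\in L(\lfloor aq\rfloor D)\big\}.$$
This is a subspace of $R$, since $K$ is perfect. We begin with its basic properties.

\begin{lemma}\label{lem:basic}
Let $0\le j\le3$ and $a,b\in[0,1]$.
\begin{enumerate}
\item We have $\dim V_j(a)=aM+O(E)$. In particular $V_j(1)\approx R$.
\item A non-zero element of $V_j(a)$ has at most $aM$ zeros in $\Omega$. If $a+b\le1$, then $V_j(a)V_j(b)\subseteq V_j(a+b)$.
\item We have $V_3(a)=\sigma V_0(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:omega}, the restriction map $L(qD)\to R$ has a kernel of dimension at most $M-|\Omega|+1=O(E)$. Further, $v\mapsto v^{p^{c_j}}$ is a semilinear bijection of $R$ and thus preserves dimensions. The first item now follows from the Riemann--Roch theorem. The second item is clear. For the third, note that $L(\lfloor aq\rfloor D)$ has a basis of functions $u$ defined over $\Fq$, and that these satisfy $u(P)^q=u(\Fr P)$.
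\end{proof}

The next proposition shows that two consecutive spaces have a large intersection, even when $a+b<1$. The functions in its proof are those of \cite{Bo}.

\begin{proposition}\label{prop:adjacent}
For $0\le j\le2$ and $a,b\in[0,1]$ we have
$$\dim\big(V_j(a)\cap V_{j+1}(b)\big)\ge abM-O(E).$$
\end{proposition}

\begin{proof}
Let $A:=p^{c_{j+1}-c_j}$, $B:=q/A$ and $Y:=L((\lfloor aB\rfloor-1)D)$. Then $aBn-2n-g\le\dim Y\le Bn$. For $u_e\in Y$ consider the two functions
$$f:=\sum_{0\le e<\lfloor bA\rfloor}x^eu_e^A\in L(\lfloor aq\rfloor D),\qquad
\tilde f:=\sum_{0\le e<\lfloor bA\rfloor}x^{eB}u_e\in L(\lfloor bq\rfloor D).$$
On $\Omega$ we have $x^{AB}=x$ and therefore $f=\tilde f^A$. Hence $f^{p^{c_j}}|_\Omega$ lies in $V_j(a)\cap V_{j+1}(b)$. Since $x$ is separating, $1,x,\dots,x^{A-1}$ are linearly independent over the field of $A$-th powers in $K(\cX)$. The functions $f$ therefore form a space of dimension
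$$\lfloor bA\rfloor\dim Y\ge abM-A(2n+g)-M/A\ge abM-2E.$$
Restriction to $\Omega$ lowers the dimension by at most $O(E)$.
\end{proof}

We now introduce functions by means of which $R$ can be cut into $Q$ parts of almost equal size. Let $h:=\lfloor r/Q\rfloor\cdot q/r$, so that $q/Q-q/r\le h\le q/Q$, and define
$$w_j:=x^{hp^{c_j}}|_\Omega\qquad(0\le j\le3).$$
These are units of $R$ fixed by $\sigma$, and $w_3=w_0$. We also define the linear map
$$\mu_j:V_j(1/Q)^{\oplus Q}\to R,\qquad(v_0,\dots,v_{Q-1})\mapsto\sum_{e=0}^{Q-1}w_j^ev_e.$$

\begin{lemma}\label{lem:w}
Let $0\le j,l\le3$ and $a\in[0,1]$.
\begin{enumerate}
\item The space $V_j(a)$ is almost invariant under $w_l^Q$. If $l\not\equiv j\pmod 3$, then it is almost invariant under $w_l$.
\item For $0\le i\le Q$ we have $V_j(i/Q)\approx\sum_{0\le e<i}w_j^eV_j(1/Q)$. The kernel of $\mu_j$ has dimension $O(E)$.
\end{enumerate}
\end{lemma}

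\begin{proof}
Let $k$ be an integer with $|k|\le Qq/r$. The pole divisor of $x^k$ has degree $|k|n=O(E)$, so multiplication by $x^k$ maps a subspace of codimension $O(E)$ of $L(\lfloor aq\rfloor D)$ into $L(\lfloor aq\rfloor D)$. Hence $V_j(a)$ is almost invariant under $x^{kp^{c_j}}|_\Omega$. Recall that $x^{q-1}=1$ on $\Omega$. The choice $k=Qh-q+1$ therefore gives the assertion for $w_j^Q$. If $l\not\equiv j\pmod3$, then $p^{c_l}\equiv Ap^{c_j}\pmod{q-1}$ for a power $A$ of $p$ with $r\le A\le q/r$. Since $hA\equiv\lfloor r/Q\rfloor A/r\pmod{q-1}$, the choice $k=\lfloor r/Q\rfloor A/r\le q/r$ gives the assertion for $w_l$, and hence also for $w_l^Q$.

For the second item let $Z:=L((h-1)D)$, a space of dimension $M/Q+O(E)$. The sum of the spaces $x^{eh}Z$, $e\ge0$, is direct. Indeed, if $\sum_ex^{eh}z_e=0$ with $z_e\in Z$, then $z_0\in L((h-1)D-h(x)_0)$, where $(x)_0$ is the zero divisor of $x$. The divisor $(h-1)D-h(x)_0$ has negative degree, so $z_0=0$, and we may divide by $x^h$ and repeat the argument. Thus $\sum_{0\le e<i}x^{eh}Z$ is a subspace of $L(\lfloor iq/Q\rfloor D)$ of codimension $O(E)$. Restricting to $\Omega$ and raising to the power $p^{c_j}$ gives the stated relation. For $i=Q$ it shows that the image of $\mu_j$ has dimension $M+O(E)$. Since the same holds for its domain, the kernel has dimension $O(E)$.
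\end{proof}

Comparing dimensions, we see from the last statement that any two subspaces $G,G'$ of the domain of $\mu_j$ satisfy
\begin{equation}\label{eq:mu}
\mu_j(G)\cap\mu_j(G')\approx\mu_j(G\cap G').
\end{equation}
We call a subspace $U$ of $R$ \emph{$j$-homogeneous} if $U\approx\mu_j(U_0^{\oplus Q})$ for some subspace $U_0$ of $V_j(1/Q)$.

\begin{lemma}\label{lem:hom}
Let $0\le j,l\le3$.
\begin{enumerate}
\item If $|j-l|=1$, then $V_l(a)$ is $j$-homogeneous for every $a\in[0,1]$.
\item If $U$ and $U'$ are $j$-homogeneous, then so are $U+U'$ and $U\cap U'$. If $l\not\equiv j\pmod3$, then so is $w_lU$.
\item If $U$ is $j$-homogeneous and $b\in\Lambda$, then $\dim(U\cap V_j(b))=b\dim U+O(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, take $U_0:=V_l(a)\cap V_j(1/Q)$. By Proposition \ref{prop:adjacent} its dimension is at least $aM/Q-O(E)$. By Lemma \ref{lem:w}, the space $\mu_j(U_0^{\oplus Q})$ then has dimension at least $aM-O(E)$ and satisfies $\mu_j(U_0^{\oplus Q})\preceq V_l(a)$. Since $\dim V_l(a)=aM+O(E)$, the claim follows.

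In the second item, the case of a sum is clear and that of an intersection follows from \eqref{eq:mu}. If $U\approx\mu_j(U_0^{\oplus Q})$, then $w_lU_0\preceq V_j(1/Q)$ by Lemma \ref{lem:w}, so the subspace $w_lU_0\cap V_j(1/Q)$ serves for $w_lU$.

Finally, for $b=i/Q$, Lemma \ref{lem:w} and \eqref{eq:mu} give $U\cap V_j(b)\approx\mu_j(U_0^{\oplus i}\oplus0)$. This space has dimension $i\dim U_0+O(E)$, while $\dim U=Q\dim U_0+O(E)$.
\end{proof}

One of the two inequalities in the last item only requires almost invariance.

\begin{lemma}\label{lem:convex}
If $U$ is almost invariant under $w_j$ and $b\in\Lambda$, then
$$\dim(U\cap V_j(b))\le b\dim U+O(E).$$
\end{lemma}

\begin{proof}
Write $w:=w_j$, $T_i:=\sum_{0\le e<i}w^eV_j(1/Q)$ and $\varphi(i):=\dim(U\cap T_i)$. Since $w$ is a unit, we have $wU\approx U$, and hence $\dim(U\cap wT_i)=\varphi(i)+O(E)$. For $1\le i\le Q-1$ we have $T_i+wT_i=T_{i+1}$, while $T_i\cap wT_i\approx wT_{i-1}$ by \eqref{eq:mu}. The dimension formula for the sum of $U\cap T_i$ and $U\cap wT_i$ now gives
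$$2\varphi(i)\le\varphi(i+1)+\varphi(i-1)+O(E).$$
Thus the differences $\varphi(i+1)-\varphi(i)$ are non-decreasing up to $O(E)$. Since $\varphi(0)=0$, we obtain $\varphi(i)\le(i/Q)\varphi(Q)+O(E)$. The lemma follows because $T_i\approx V_j(i/Q)$ and $\varphi(Q)\le\dim U$.
\end{proof}

\section{Curves with at least $\gamma nq$ points almost attain the gonality bound}

In this section we prove \eqref{eq:main}, keeping the notation of Section \ref{sec:spaces}. The plan is as follows. If most points of $\Omega$ are rational, then $V_0(a)$ is close to $V_3(a)$, and so $V_0(a)\cap V_2(a)$ is large. We first show that $\sigma$ fixes almost all of this intersection. We then use its $1$-homogeneity to produce more functions fixed by $\sigma$ than there is room for, unless almost all points of $\Omega$ are rational. The first step rests on a gap in the sizes of the supports of the elements of $V_2(a)+V_3(a)$. As in the Berlekamp--Welch algorithm, which is combined with Stepanov's method in \cite{Ko}, we multiply by an auxiliary function with few zeros.

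\begin{proposition}\label{prop:support}
Let $a,\delta\in\Lambda$ be positive with $2a+2\delta<1$. If the support of $v\in V_2(a)+V_3(a)$ has cardinality $t\le\delta M$, then $t=O(E)$.
\end{proposition}

\begin{proof}
Let $T$ be the support of $v$. We may assume that $t\ge1$. Put $\theta:=a+\delta$ and $b:=\theta+1/(2Q)$. Since $2a+2\delta\le1-1/Q$, we have
\begin{equation}\label{eq:slack}
a+b+\delta\le1-\frac1{2Q}.
\end{equation}
Consider the spaces
$$U:=V_2\Big(\frac{t-1}M\Big)\cap V_3(b),\qquad\Sigma:=V_3(a+b),$$
and the linear map $\psi:U\to R/\Sigma$ given by $u\mapsto uv+\Sigma$. Proposition \ref{prop:adjacent} gives $\dim U\ge bt-O(E)$.

For $u\in U$, the product $uv$ lies both in $R_T$ and in $V_2(\theta)+\Sigma$. Hence $\psi(u)$ has a representative in $(R_T+\Sigma)\cap V_2(\theta)$. The space $R_T+\Sigma$ is almost invariant under $w_2$, and $\Sigma$ is $2$-homogeneous. Lemmas \ref{lem:convex} and \ref{lem:hom} therefore give
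\begin{align*}
\dim\psi(U)&\le\dim\big((R_T+\Sigma)\cap V_2(\theta)\big)-\dim\big(\Sigma\cap V_2(\theta)\big)\\
&\le\theta(t+\dim\Sigma)-\theta\dim\Sigma+O(E)=\theta t+O(E).
\end{align*}
If $\psi$ is injective, this yields $t/(2Q)=(b-\theta)t=O(E)$ and we are done.

Otherwise there is a non-zero $u\in U$ with $uv\in\Sigma$. By Lemma \ref{lem:basic}, $u$ has at most $t-1$ zeros, so $uv\ne0$. By the same lemma $uv$ has at most $(a+b)M$ zeros. On the other hand it vanishes outside $T$. Hence $|\Omega|\le(a+b+\delta)M$. Together with \eqref{eq:omega} and \eqref{eq:slack} this gives $M=O(E)$, and again $t=O(E)$.
\end{proof}

From now on, $S$ denotes the set of points of $\Omega$ that are not $\Fq$-rational. We write
$$\tau:=\sigma-1,\qquad I:=\ker\tau,\qquad\rho:=\dim\tau(R).$$
The map $\Fr$ fixes the points outside $S$ and permutes $S$ in orbits of length at least two. Hence $\tau(R)\subseteq R_S$, the element $\tau v$ depends only on $v|_S$, and
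\begin{equation}\label{eq:rho}
|S|\le2\rho.
\end{equation}

\begin{lemma}\label{lem:H}
Let $a,\delta\in\Lambda$ be positive with $2a+2\delta<1$, and suppose that $|S|\le\delta M$. Then there is a $1$-homogeneous subspace $H$ of $R$ such that
$$H\preceq I\qquad\mbox{and}\qquad M-\dim H\le\frac\rho{a^2}+O(E).$$
\end{lemma}

\begin{proof}
Let $W:=V_0(a)\cap V_2(a)$. This space is $1$-homogeneous by Lemma \ref{lem:hom}. Since $V_3(a)=\sigma V_0(a)$, we have $V_0(a)\cap I=V_3(a)\cap I$, and hence
\begin{equation}\label{eq:WI}
W\cap I=V_2(a)\cap V_3(a)\cap I.
\end{equation}
As $I$ has codimension $\rho$ in $R$, Proposition \ref{prop:adjacent} implies that
\begin{equation}\label{eq:Wlower}
\dim W\ge a^2M-\rho-O(E).
\end{equation}

We claim that $W\preceq I$. For $v\in W$ we have $\sigma v\in V_3(a)$ and $v\in V_2(a)$. Thus $\tau(W)$ is contained in $R_S\cap(V_2(a)+V_3(a))$. Since $K$ is infinite, $\tau(W)$ contains an element whose support is the union of the supports of all its elements. By Proposition \ref{prop:support} this union has $O(E)$ points. Hence $\dim\tau(W)=O(E)$, which is the claim.

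Now define
$$H:=\sum_{0\le e,e'<Q}w_2^ew_3^{e'}W.$$
By Lemma \ref{lem:hom} this space is $1$-homogeneous, and $H\preceq I$ because $w_2$ and $w_3$ are fixed by $\sigma$. By Lemma \ref{lem:w}, $W$ is almost invariant under $w_2^Q$ and $w_3^Q$. Therefore $H$ is almost invariant under $w_2$ and $w_3$, and $H\cap V_2(a)$ is almost invariant under $w_3$. From the claim and \eqref{eq:WI} we see that $W\preceq H\cap V_2(a)\cap V_3(a)$. Applying Lemma \ref{lem:convex} twice, we find
$$\dim W\le a\dim(H\cap V_2(a))+O(E)\le a^2\dim H+O(E).$$
Since $a\ge1/Q$, comparison with \eqref{eq:Wlower} finishes the proof.
\end{proof}

We are ready for our main result.

\begin{theorem}\label{thm:gap}
For every $\gamma$ with $\sqrt3/2<\gamma<1$ there is a constant $C=C(\gamma)>0$ with the following property. Let $q=p^m$, let $\cX$ be a curve of genus $g$ over $\Fq$, and suppose that $\Fq(\cX)$ contains a non-constant function $x$ of degree $n$. If $N(\cX)\ge\gamma nq$, then
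$$N(\cX)\ge nq-C(g+n)p^{\lceil m/3\rceil}.$$
\end{theorem}

\begin{proof}
Write $N:=N(\cX)$. We may assume that $n\ge2$. If $x$ were a $p$-th power, we would have $N\le n(q+1)/2\le3nq/4$. Hence $x$ is separating. Since $\gamma>5/6$ and $q\le M/2$, the Hasse--Weil bound gives $M\le6(g+n)\sqrt q$. Using $m/2\le\lfloor m/3\rfloor+\lceil m/3\rceil$, we obtain
$$E\le7(g+n)p^{\lceil m/3\rceil}.$$
It is therefore enough to bound $M-N$ by a multiple of $E$ that depends only on $\gamma$.

The numbers $a_0:=(\sqrt3-1)/2$ and $\delta_0:=1-\sqrt3/2$ satisfy $\delta_0=a_0^2$ and $2a_0+2\delta_0=1$. Since $1-\gamma<\delta_0$, we can choose positive rational numbers $a$ and $\delta$, depending only on $\gamma$, such that
$$1-\gamma<\delta<a^2\qquad\mbox{and}\qquad2a+2\delta<1.$$
Let $Q$ be a common denominator of $a$ and $\delta$. We may assume that $r\ge Q$ and $2E\le(\delta+\gamma-1)M$, since otherwise $M$ itself is bounded by a multiple of $E$.

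At most $2n$ rational points lie outside $\Omega$, so \eqref{eq:omega} gives $|S|\le M-N+n$. Consequently
$$\deg(\lfloor\delta q\rfloor D)-|S|\ge(\delta+\gamma-1)M-2n\ge2g.$$
In particular $|S|\le\delta M$, and we can take $H$ as in Lemma \ref{lem:H}. Moreover, by the Riemann--Roch theorem every map $S\to K$ is the restriction of an element of $V_1(\delta)$. Hence $\tau(V_1(\delta))=\tau(R)$. Since $H\preceq I$ and $H$ is $1$-homogeneous, Lemma \ref{lem:hom} gives
\begin{align*}
\rho&=\dim V_1(\delta)-\dim(V_1(\delta)\cap I)\\
&\le\delta M-\dim(V_1(\delta)\cap H)+O(E)\\
&=\delta(M-\dim H)+O(E)\le\frac\delta{a^2}\,\rho+O(E).
\end{align*}
As $\delta<a^2$, this shows that $\rho=O(E)$. By \eqref{eq:omega} and \eqref{eq:rho} we conclude that $N\ge|\Omega|-|S|\ge M-O(E)$.
\end{proof}

The following examples, which come from the words of minimum weight in Reed--Muller codes, show how far Theorem \ref{thm:gap} could be improved.

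\begin{proposition}\label{prop:examples}
Let $q=2^m$ and $1\le k\le m$. There is a curve over $\Fq$ of genus at most $kq^{1-1/k}/2$, with a function of degree $2$ and exactly $2q(1-2^{-k})+1$ rational points.
\end{proposition}

\begin{proof}
Let $\Tr$ be the trace from $\Fq$ to $\mathbb F_2$ and let $\lambda_1,\dots,\lambda_k\in\Fq$ be linearly independent over $\mathbb F_2$. The map
$$\Phi(x):=\prod_{i=1}^k\Tr(\lambda_ix)=\Tr\Big(\lambda_1x\prod_{i=2}^k\Tr(\lambda_ix)\Big)$$
has exactly $q(1-2^{-k})$ zeros in $\Fq$. The argument of the outer trace is a sum of monomials with exponents $2^{i_1}+\dots+2^{i_k}$, where only the classes of $i_1,\dots,i_k$ modulo $m$ matter. Squaring such a monomial does not change its trace and shifts all these classes by one. Among $k$ classes modulo $m$ there is a cyclic gap of length at least $m/k$, so we can arrange that $0\le i_1,\dots,i_k\le m-m/k$. Hence $\Phi=\Tr\circ f$ on $\Fq$ for some $f\in\Fq[x]$ of degree at most $kq^{1-1/k}$. Replacing monomials of positive even degree by their square roots, and using that $\Phi$ is not constant, we may assume that $\deg f$ is odd. The curve $y^2+y=f(x)$ then has genus $(\deg f-1)/2$. It has one rational point at infinity and two over each zero of $\Phi$.
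\end{proof}

\begin{remark}
For $k=2$ these curves have $N>\frac34nq$, $nq-N=q/2-1$ and $g\le\sqrt q$. Hence Theorem \ref{thm:gap} fails for $\gamma=3/4$. For $k=3$ they have $N>\frac78nq$, $nq-N=q/4-1$ and $g\le\frac32q^{2/3}$. Since $7/8>\sqrt3/2$, the factor $p^{\lceil m/3\rceil}$ in Theorem \ref{thm:gap} cannot be replaced by $o(q^{1/3})$.
\end{remark}

\section{Complete splitting in covers with many rational points}

Theorem \ref{thm:gap} is a statement about the average fibre. For large $n$ it leaves open whether even one fibre consists entirely of rational points. In this section we show that almost all fibres do, provided that the ramification of the Galois closure is not too large.

It is convenient to use the language of function fields. Degrees of places are taken over $\Fq$, and $N(F)$ denotes the number of rational places of $F$. We say that a Galois extension $\tilde F/F$, finite or not, has \emph{ramification bounded by $\Delta$} if
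$$\deg\Diff(F'/F)\le\Delta\,[F':F]$$
for every finite subextension $F'/F$. For the maximal unramified extension one can take $\Delta=0$. For the maximal tame extension unramified outside a finite set of places, one can take the sum of their degrees.

\begin{theorem}\label{thm:split}
For every $\gamma$ with $\sqrt3/2<\gamma<1$ there is a constant $C'=C'(\gamma)$ with the following property. Let $F$ be a function field of genus $g$ with full constant field $\Fq$, $q=p^m$, containing a non-constant function of degree $n$. Let $\tilde F/F$ be a Galois extension with ramification bounded by $\Delta$, and call a finite subextension $F'/F$ rich if
$$N(F')\ge\gamma\,[F':F]\,nq.$$
If a rich subextension exists, then there are at least
$$nq-C'(g+n+\Delta)p^{\lceil m/3\rceil}$$
rational places of $F$ that split completely in all rich subextensions simultaneously.
\end{theorem}

\begin{proof}
Write $M:=nq$ and $E':=(g+n+\Delta)p^{\lceil m/3\rceil}$. With $C$ as in Theorem \ref{thm:gap}, we take $C':=(4C+12)/(1-\gamma)$. We may then assume that
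\begin{equation}\label{eq:small}
(4C+12)E'<(1-\gamma)M.
\end{equation}
Let $\cP$ be the set of rational places of $F$ that are unramified in $\tilde F$. Then $|\cP|\le M+n$. A place ramified in a finite Galois extension $F'/F$ contributes at least $[F':F]/2$ to the degree of the different. Hence at most $2\Delta$ rational places of $F$ lie outside $\cP$.

Let $F'/F$ be rich of degree $e$. It has a rational place, so its full constant field is $\Fq$, and by the Riemann--Hurwitz formula its genus is at most $e(g+\Delta)$. Theorem \ref{thm:gap} gives $N(F')\ge e(M-CE')$. For $P\in\cP$, let $ef_P$ be the number of rational places of $F'$ over $P$. Using $f_P^2\ge2f_P-1$, we obtain
\begin{equation}\label{eq:moments}
\sum_{P\in\cP}f_P\ge M-(C+2)E'\qquad\mbox{and}\qquad\sum_{P\in\cP}f_P^2\ge M-(2C+5)E'.
\end{equation}

We claim that the Galois closure of $F'/F$ is rich. Suppose that $F'/F$ is not Galois. Let $G$ be the Galois group of the closure and $G'$ the subgroup fixing $F'$. A Frobenius element at $P\in\cP$ has $ef_P$ fixed points on $G/G'$ and thus $e^2f_P^2$ fixed points on $G/G'\times G/G'$. Each $G$-orbit on this product corresponds to a compositum of $F'$ with one of its conjugates. The length of the orbit is the degree of this compositum over $F$, and the fixed points in the orbit correspond to its rational places over $P$. The number of orbits of length $e$ is the index of $G'$ in its normalizer, which is at most $e/2$. So the longer orbits contain at least $e^2/2$ elements. If none of the corresponding fields were rich, we would get
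$$\sum_{P\in\cP}f_P^2\le\frac{M+n}2+\frac{\gamma M}2,$$
contradicting \eqref{eq:small} and \eqref{eq:moments}. Hence $F'$ is properly contained in a rich subfield of its Galois closure. Repeating this argument proves the claim.

For a finite Galois subextension $F'/F$, let $T(F')$ be the set of places in $\cP$ that split completely in $F'$. If $F'$ is rich, then $|T(F')|\ge M-(C+2)E'$ by \eqref{eq:moments}, since now $f_P\in\{0,1\}$. Choose a rich Galois subextension $F'$ for which $|T(F')|$ is minimal, and let $F''$ be any other one. By \eqref{eq:small},
$$|T(F'F'')|=|T(F')\cap T(F'')|\ge M-(2C+5)E'\ge\gamma M.$$
Thus $F'F''$ is rich, and the minimality implies that $T(F')\subseteq T(F'')$. In view of the claim, the places of $T(F')$ split completely in every rich subextension. Since $C'\ge C+2$, the theorem follows.
\end{proof}

In the next two corollaries, $\gamma$ and $C'$ are as in Theorem \ref{thm:split}. The splitting rate of a tower $F_0\subset F_1\subset\cdots$ is the limit of the non-increasing sequence $N(F_i)/[F_i:F_0]$. Answering a question of Stichtenoth, Duursma, Poonen and Zieve \cite{DPZ} showed that a tower with positive splitting rate need not have any completely split place. For a large splitting rate and small ramification the situation is different.

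\begin{corollary}
Let $\Fq(x)=F_0\subset F_1\subset\cdots$ be a tower of finite separable extensions whose Galois closure over $F_0$ has ramification bounded by $\Delta$. If its splitting rate is at least $\gamma q$, then at least $q-C'(\Delta+1)p^{\lceil m/3\rceil}$ rational places of $F_0$ split completely in the tower.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:split} with $F=F_0$ and $n=1$. All the fields $F_i$ are rich.
\end{proof}

For abelian extensions we obtain a statement on the values of characters, which does not depend on their order.

\begin{corollary}
Let $F$, $g$ and $n$ be as in Theorem \ref{thm:split}, and let $\chi$ be a character of finite order of the ray class group of $F$ modulo an effective divisor $\mathfrak m$. If $\chi$ takes the same value at $\gamma nq$ or more rational places outside $\mathfrak m$, then it takes this value at no fewer than
$$nq-(C'+1)(g+n+\deg\mathfrak m)p^{\lceil m/3\rceil}$$
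such places.
\end{corollary}

\begin{proof}
Let $\zeta$ be the value in question. Replacing $\chi$ by $\chi\cdot\zeta^{-\deg}$, we may assume that $\zeta=1$. Let $\tilde F/F$ be the cyclic extension attached to $\chi$ by class field theory. A place $P$ outside $\mathfrak m$ splits completely in $\tilde F$ if and only if $\chi(P)=1$, so $\tilde F$ is rich. By the conductor--discriminant formula its ramification is bounded by $\deg\mathfrak m$. Now apply Theorem \ref{thm:split} and discard the places in the support of $\mathfrak m$.
\end{proof}

Finally, we return to the Garcia--Stichtenoth tower. In the following statement the field can be kept fixed while the level tends to infinity.

\begin{corollary}\label{cor:GS}
For every $\varepsilon>0$ there is an $\eta>0$ with the following property. Let $q=\ell^2=p^m$ with $p^{\lfloor m/6\rfloor}\ge1/\eta$, let $F$ be any of the fields in \eqref{eq:GS}, and write $N:=N(F)$. Let $\tilde F/F$ be a Galois extension with ramification bounded by $\eta N/p^{\lceil m/3\rceil}$. Then there is a set $T$ of at least $(1-\varepsilon)N$ rational places of $F$ such that for every finite subextension $F'/F$, either all places of $T$ split completely in $F'$, or
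$$N(F')\le\Big(\frac{\sqrt3}2+\varepsilon\Big)[F':F]\,N.$$
\end{corollary}

\begin{proof}
We may assume that $\gamma:=\sqrt3/2+\varepsilon/2$ is less than $1$. Let $n$ be the degree of $x_0$ in $F$. By \cite{GS} and the gonality bound, $g\le n\ell$ and $1-1/\ell\le N/nq\le1+1/q$. Since $\ell\ge1/\eta$, the field $F$ itself is rich if $\eta$ is small. For even $m$ we have $m/2-\lceil m/3\rceil=\lfloor m/6\rfloor$. With $\Delta:=\eta N/p^{\lceil m/3\rceil}$, this gives
$$(g+n+\Delta)p^{\lceil m/3\rceil}\le2p^{-\lfloor m/6\rfloor}nq+\eta N\le4\eta\,nq.$$
For $\eta$ small enough in terms of $\varepsilon$, the corollary now follows from Theorem \ref{thm:split}.
\end{proof}

\begin{remark}
Since $N\ge g\ell/2$, the ramification bound in Corollary \ref{cor:GS} is at least $\frac12\eta p^{\lfloor m/6\rfloor}g$, which exceeds any given multiple of the genus for suitable $q$. As an example, let $p$ be odd, let $\chi$ be the quadratic character of $\Fq$, and let $f\in F\setminus\{0\}$ satisfy $2\deg f\le\eta N/p^{\lceil m/3\rceil}$. We put $\chi(f(P)):=0$ at the zeros and poles of $f$, and we may assume that $\eta\le\varepsilon$. Apply the corollary to $\tilde F=\mathbb F_{q^2}F(\sqrt f)$ and its subfields $F(\sqrt{cf})$, $c\in\Fq\setminus\{0\}$. We find that either $\chi(f(P))$ is constant on at least $(1-2\varepsilon)N$ rational places $P$, or
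$$\Big|\sum_{\deg P=1}\chi(f(P))\Big|\le(\sqrt3-1+3\varepsilon)N.$$
The first alternative cannot be omitted, even for $f$ of odd degree. Indeed, the finite values of $f=x_0^\ell+x_0$ at rational places lie in $\mathbb F_\ell$, and hence they are squares in $\Fq$.
\end{remark}

\end{document}
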